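\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\centerline{{\Large \bf Highly extendable graphs are not Pfaffian}}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We prove that no $8$-factor-critical graph, and hence no $8$-extendable graph, has a Pfaffian orientation, and that every $4$-factor-critical Pfaffian graph on $n$ vertices has fewer than $13n$ edges. A local form of this bound holds in all Pfaffian graphs. These are non-bipartite counterparts of theorems of Thomassen and of Robertson, Seymour and Thomas. The proofs use no structure theorem; they rest on an identity for alternating matrices of nullity four in characteristic two.
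(A graph is {\em $d$-factor-critical} if it has at least $d+2$ vertices and the deletion of any $d$ of them leaves a graph with a perfect matching.)
\end{abstract}

\section{Introduction}

Graphs are finite and have no loops or parallel edges.
A cycle $C$ of a graph $G$ is {\em central} if $G\backslash V(C)$ has a perfect matching. We call $G$ {\em Pfaffian} if it can be oriented so that, in traversing any even central cycle, one meets an odd number of forward edges. Kasteleyn~\cite{Kas} showed that planar graphs are Pfaffian, and that such an orientation allows one to count perfect matchings by evaluating a determinant.

Bipartite Pfaffian graphs are well understood. A connected graph with a perfect matching and at least $2d+2$ vertices is {\em $d$-extendable} if each of its matchings of size $d$ lies in a perfect matching. The structure theorem of Robertson, Seymour and Thomas~\cite{RST} and McCuaig~\cite{McC} has the following consequence~\cite{RST}.

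\begin{theorem}\label{thm:rst}
A $2$-extendable bipartite Pfaffian graph on $n$ vertices has at most $2n-4$ edges.
\end{theorem}

\noindent
Since $d$-extendable graphs are $(d-1)$-extendable and $(d+1)$-connected~\cite{Plu}, it follows that no $3$-extendable bipartite graph is Pfaffian. Translated to digraphs, this gives the earlier theorem of Thomassen~\cite{Tho} that every strongly $3$-connected digraph has an even directed cycle, which answered a question of Lov\'asz.

Do these statements have analogues for graphs that are not bipartite? The first analogue that comes to mind is false. The non-bipartite building blocks of matching theory are the {\em bricks}, that is, the $3$-connected $2$-factor-critical graphs, and there are Pfaffian bricks with quadratically many edges and arbitrarily large complete subgraphs (see~\cite{Survey}). We show that this stops at the next level of criticality, and that two levels further no Pfaffian graphs remain. Our main results are as follows.

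\begin{theorem}\label{thm:eight}
No $8$-factor-critical graph is Pfaffian.
\end{theorem}

\begin{theorem}\label{thm:four}
Every non-null subgraph of a $4$-factor-critical Pfaffian graph has a vertex of degree at most $13$. In particular, such a graph on $n$ vertices has fewer than $13n$ edges.
\end{theorem}

\noindent
Every $5$-connected planar graph of even order is $4$-factor-critical, by Euler's formula and Tutte's theorem. Thus $8$ cannot be replaced by $4$ in Theorem~\ref{thm:eight}, and the dense bricks show that $4$ cannot be replaced by $2$ in Theorem~\ref{thm:four}. Favaron~\cite{Fav2} proved that for even $d$ every non-bipartite $d$-extendable graph is $d$-factor-critical. Together with Theorem~\ref{thm:rst} this gives a statement about all graphs.

\begin{corollary}
No $8$-extendable graph is Pfaffian, and every $4$-extendable Pfaffian graph on $n$ vertices has fewer than $13n$ edges.
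\end{corollary}

The method also restricts the dense parts of an arbitrary Pfaffian graph.

\begin{definition}
A set $X\subseteq V(G)$ is {\em $d$-deletable} if $G\backslash T$ has a perfect matching for every $T\subseteq X$ of size $d$.
\end{definition}

\begin{theorem}\label{thm:local}
If $X$ is a non-empty $8$-deletable set in a Pfaffian graph $G$, then the induced subgraph $G[X]$ has fewer than $52|X|$ edges.
\end{theorem}

Let us compare this with what is known. By Little's theorem~\cite{Lit}, a bipartite graph fails to be Pfaffian exactly when it contains an odd subdivision of $K_{3,3}$ whose deletion leaves a graph with a perfect matching. Thomas and Whalen~\cite{TW} showed that an odd subdivision, though not necessarily one of this kind, is present in every internally $4$-connected non-planar bipartite graph. Little's theorem extends to near-bipartite graphs~\cite{FL}, but in general there are infinitely many minimal obstructions~\cite{NT}, and no structure theorem is available. We do not supply one. In particular, we do not know whether a $6$-factor-critical graph can be Pfaffian, whether every $4$-factor-critical Pfaffian graph is planar, or whether a linear bound holds for all $2$-extendable Pfaffian graphs.

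Rather than look for an obstruction we argue algebraically. The sign of a perfect matching is governed by its number of crossings in a drawing~\cite{Nor}. Hence a Pfaffian graph satisfies a polynomial identity in characteristic two, which Pant and Singh~\cite{PS} recently used to recognize Pfaffian graphs in randomized polynomial time. We evaluate that identity at matrices of nullity four. There the drawing and the orientation disappear, and what remains is a sum over single edges in which the matrix entries occur as squares. Differentiating this sum produces more relations among the kernel vectors than a dense graph can accommodate.

Several ingredients are borrowed. Singular points were used to compare the permanent with the determinant by von zur Gathen~\cite{Gat}. Our construction of matrices in general position follows Lov\'asz, Saks and Schrijver~\cite{LSS}. The stresses and flexes below are those of Kalai's hyperconnectivity~\cite{Kal}. Differentiating a quadratic expression in a stress in characteristic two is the idea behind the anisotropy method of Papadakis and Petrotou~\cite{PP}. Random vertex orders are used much as in~\cite{AKS,Vil}.

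Section~\ref{sec:lemmas} contains the identity and the construction of the matrices to which it will be applied. In Section~\ref{sec:proof} we bound the number of edges of degenerate subgraphs, and deduce Theorems~\ref{thm:eight}, \ref{thm:four} and~\ref{thm:local}.

\section{Lemmas}\label{sec:lemmas}

From now on all fields have characteristic two, and $x\cdot y$ denotes $\sum_i x_iy_i$.

\begin{definition}
A {\em $G$-matrix} over a field $F$ is a symmetric matrix $A$ indexed by $V(G)$ such that $A_{uv}=0$ unless $uv\in E(G)$. We identify it with a vector in $F^{E(G)}$. It is alternating, so its rank is even, and its Pfaffian is $\Pf(A)=\sum_M\prod_{e\in M}A_e$, summed over the perfect matchings $M$ of $G$. We write $A\backslash T$ for the matrix obtained by deleting the rows and columns in $T$. If $A$ has nullity $d$, then a {\em kernel map} of $A$ is a family $k=(k_v:v\in V(G))$ of vectors in $F^d$ whose $d$ coordinate functions form a basis of $\ker A$. Thus
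\begin{equation}\label{eq:eq}
\sum_v A_{uv}k_v=0\qquad\text{for every }u\in V(G).
\end{equation}
\end{definition}

\noindent
Matrices act on families of vectors coordinatewise, so that (\ref{eq:eq}) reads $Ak=0$. The first lemma is standard.

\begin{lemma}\label{lem:linalg}
Let $A$ be a $G$-matrix of nullity $d$ with kernel map $k$.
\begin{enumerate}
\item[{\rm(1)}] If $|T|<d$, then $\Pf(A\backslash T)=0$. There exists $\gamma\ne0$ such that $\Pf(A\backslash T)=\gamma\det(k_t:t\in T)$ whenever $|T|=d$.
\item[{\rm(2)}] If $k_v\neq0$, then $\ker(A\backslash v)$ consists of the restrictions of the vectors in $\ker A$ that vanish at $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n=|V(G)|$. If $|T|<d$, then $A\backslash T$ has rank at most $n-d$ and is singular. Write $A=B^{\mathsf T}SB$, where $S$ is non-singular and alternating of order $n-d$, and $\ker B=\ker A$. For $|T|=d$ the Pfaffian of $A\backslash T$ is $\Pf(S)$ times the minor of $B$ on the columns outside $T$. These minors are proportional to the complementary minors of a basis of $\ker B$, and (1) follows.

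For (2), let $f\in\ker(A\backslash v)$ be extended by $f_v=0$. Then $Af$ vanishes except possibly at $v$. It is orthogonal to a vector of $\ker A$ that is non-zero at $v$, and so $Af=0$. The other inclusion is clear.
\end{proof}

For $p,q\in F^4$ we define
\[
\phi(p,q)=\sum_{1\le i<j\le4}p_ip_jq_lq_m,\qquad\text{where }\{i,j,l,m\}=\{1,2,3,4\}.
\]
Note that $\phi(p,q)=\phi(q,p)$. The next lemma is the only place where an orientation is used.

\begin{lemma}\label{lem:identity}
Let $G$ be Pfaffian, and let $A$ be a $G$-matrix of nullity four with kernel map $k$. Then
\[
\sum_{uv\in E(G)}A_{uv}^2\,\phi(k_u,k_v)=0 .
\]
\end{lemma}

\begin{proof}
Order $V(G)$ linearly, and say that $uw$ and $vx$ {\em cross} if $u<v<w<x$. Fix a Pfaffian orientation, and let $R$ be the set of edges directed from their larger end to their smaller end. In the Pfaffian of the skew adjacency matrix a perfect matching $M$ has sign $(-1)^{c(M)+|M\cap R|}$, where $c(M)$ is the number of crossing pairs in $M$, and for a Pfaffian orientation this sign does not depend on $M$ (see~\cite{Nor,PS}). So for some integer $s$ the number $c(M)+|M\cap R|+s$ is always even. Multiplying it by $\prod_{e\in M}A_e$ and summing over $M$ we obtain
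\[
\sum_{u<v<w<x}A_{uw}A_{vx}\Pf(A\backslash\{u,v,w,x\})+\sum_{uv\in R}A_{uv}\Pf(A\backslash\{u,v\})+s\Pf(A)=0 .
\]
By Lemma~\ref{lem:linalg}(1) it follows that
\[
\Phi:=\sum_{u<v<w<x}A_{uw}A_{vx}\det(k_u,k_w,k_v,k_x)=0 .
\]
We show that $\Phi$ is the sum in the statement.

Write $v_i$ for the $i$th coordinate of $k_v$. For $j\in\{2,3,4\}$ let $\{j,l,m\}=\{2,3,4\}$, and put
\[
\alpha^j_{uv}=A_{uv}(u_1v_j+u_jv_1),\qquad \beta^j_{uv}=A_{uv}(u_lv_m+u_mv_l).
\]
By Laplace expansion the general term of $\Phi$ is $\sum_j(\alpha^j_{uw}\beta^j_{vx}+\beta^j_{uw}\alpha^j_{vx})$. Therefore
\[
\Phi=\sum_j\sum_{u<w}\alpha^j_{uw}\sum_{e\text{ crosses }uw}\beta^j_e .
\]
By (\ref{eq:eq}) the sum of $\beta^j$ over the edges at any vertex is zero, and hence so is its sum over any edge cut. The edges with exactly one end strictly between $u$ and $w$ are those that cross $uw$ and those of the form $uv$ or $vw$ with $u<v<w$. Thus
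\[
\Phi=\sum_{u<v<w}\ \sum_j\alpha^j_{uw}\big(\beta^j_{uv}+\beta^j_{vw}\big).
\]
Let $[u,v,w]$ be the determinant formed by the last three coordinates of $k_u,k_v,k_w$. For any three vertices,
\[
\sum_j\alpha^j_{uw}\beta^j_{uv}=A_{uv}A_{uw}\big(u_1[u,v,w]+w_1[u,v,u]\big)=A_{uv}A_{uw}\,u_1[u,v,w].
\]
Consequently
\[
\Phi=\sum_u u_1\sum_{\{v,w\}}A_{uv}A_{uw}[u,v,w],
\]
where the inner sum is over the pairs of vertices that lie on the same side of $u$. The vectors $\sum_{v<u}A_{uv}k_v$ and $\sum_{w>u}A_{uw}k_w$ are equal by (\ref{eq:eq}), and so the pairs with $v<u<w$ would contribute zero in total. We may therefore sum over all pairs. Finally, (\ref{eq:eq}) gives
\[
\sum_{\{v,w\}}A_{uv}A_{uw}(v_lw_m+v_mw_l)+\sum_vA_{uv}^2v_lv_m=\Big(\sum_vA_{uv}v_l\Big)\Big(\sum_wA_{uw}w_m\Big)=0 .
\]
Expanding $[u,v,w]$ along $u$ we conclude that
\[
\Phi=\sum_u\sum_vA_{uv}^2\sum_ju_1u_jv_lv_m=\sum_{uv\in E(G)}A_{uv}^2\,\phi(k_u,k_v).\qedhere
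\]
\end{proof}

To exploit the identity we need matrices with non-degenerate kernel maps.

\begin{definition}
Let $X\subseteq V(G)$ with $|X|>d$. A $G$-matrix is {\em $(X,d)$-general} if it has nullity $d$ and, for a kernel map $k$, any $d$ of the vectors $k_v$ $(v\in X)$ are linearly independent.
\end{definition}

\begin{lemma}\label{lem:general}
Let $X$ be $d$-deletable in $G$, and let $G[X]$ be $d$-connected. Over an algebraically closed field, the $(X,d)$-general $G$-matrices form a non-empty irreducible variety $Y$ of dimension $|E(G)|-\binom d2$.
\end{lemma}

\begin{proof}
Let $Z$ be the closed set of $G$-matrices of nullity at least $d$. By Lemma~\ref{lem:linalg}(1), $Y$ is the open subset of $Z$ on which $\Pf(A\backslash T)\ne0$ for all $d$-subsets $T$ of $X$. For $d\ge1$ and $v\in X$ let $Y_v$ be the set of $(X-\{v\},d-1)$-general $(G\backslash v)$-matrices. We use induction on $d$, and prove in addition that for $d\ge1$ the image of $Y$ under $A\mapsto A\backslash v$ is a non-empty open subset of $Y_v$.

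If $d\le1$, then $Z$ is the whole space, because for $d=1$ the order of $G$ is odd. The polynomials $\Pf(A\backslash T)$ are non-zero, and all assertions follow. So let $d\ge2$.

For $v\in X$ let $O_v$ be the open subset of $Z$ on which $\Pf(A\backslash T)\ne0$ for all $d$-subsets $T$ of $X$ containing $v$. Then $A\in O_v$ if and only if $A\backslash v\in Y_v$ and row $v$ of $A$ is orthogonal to $\ker(A\backslash v)$. Indeed, necessity follows from Lemma~\ref{lem:linalg}. Conversely, these conditions imply that $A$ has nullity at least $d-1$, and hence at least $d$ by parity. Since $v$ has at least $d$ neighbors in $X$, the orthogonality amounts to $d-1$ independent linear conditions on row $v$. Thus $O_v$ is a vector bundle over $Y_v$ of rank $\deg(v)-d+1$. By induction it is irreducible of dimension $|E(G)|-\binom d2$.

We claim that $O_v\cap O_w\neq\emptyset$ when $v,w\in X$ are adjacent. By induction the projections of $Y_v$ and $Y_w$ to $G\backslash\{v,w\}$ are non-empty open subsets of the same irreducible variety. So there exist $A'\in Y_v$ and $A''\in Y_w$ with $A'\backslash w=A''\backslash v=:B$. By Lemma~\ref{lem:linalg}(2), row $v$ of $A''$ is orthogonal to $\ker B$, and $\ker A'$ is spanned by $\ker B$ (extended by zero) and a vector $f$ with $f_w=1$. Let $A$ agree with $A'$ and $A''$, and choose the remaining entry $A_{vw}$ so that row $v$ is orthogonal to $f$. Then $A\in O_v$. As $A\in Z$ and $A\backslash w=A''$, we also have $A\in O_w$. This proves the claim.

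Since $G[X]$ is connected, the irreducible open sets $O_v$ all have the same closure. Hence their intersection $Y$ is a non-empty open subset of each of them. The lemma and the additional assertion follow.
\end{proof}

The {\em polar form} of a quadratic form $Q$ is the alternating bilinear form $Q(y+z)+Q(y)+Q(z)$. For non-zero $p\in F^4$ let $\mathcal Q(p)$ be the space of quadratic forms on $F^4$ whose polar form has $p$ in its radical. For $a\in F^4$ put
\[
Q_{p,a}(z)=\sum_{i<j}(p_ia_j+p_ja_i)z_lz_m,\qquad\text{where }\{i,j,l,m\}=\{1,2,3,4\}.
\]
This is the derivative of $\phi(p,z)$ with respect to $p$ in the direction $a$. Its polar form is $\det(p,a,y,z)$, and every alternating form with $p$ in its radical arises in this way. Hence $\mathcal Q(p)$ has dimension seven and consists of the forms
\begin{equation}\label{eq:Q}
Q_{p,a}(z)+\sum_{i=1}^4\lambda_iz_i^2\qquad(a,\lambda\in F^4).
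\end{equation}

\begin{definition}
An $(X,4)$-general matrix with kernel map $k$ is {\em $r$-free} if for every $u\in X$ and every $N\subseteq X-\{u\}$ with $|N|\le r$ the evaluation map $Q\mapsto(Q(k_v):v\in N)$ from $\mathcal Q(k_u)$ to $F^N$ is onto.
\end{definition}

\noindent
This does not depend on the choice of $k$, and by (\ref{eq:Q}) it is an open condition.

\begin{lemma}\label{lem:free}
{\rm(1)} If $|X|\ge6$, then every $(X,4)$-general $G$-matrix is $5$-free.

{\rm(2)} If $X$ is $8$-deletable and $G[X]$ is $8$-connected, then over some field there is a $7$-free $(X,4)$-general $G$-matrix.
\end{lemma}

\begin{proof}
(1) Let $u,v_1,\ldots,v_5\in X$ be distinct. Multiply a non-zero linear form vanishing at $k_u,k_{v_1},k_{v_2}$ by one vanishing at $k_u,k_{v_3},k_{v_4}$. The product belongs to $\mathcal Q(k_u)$, and it vanishes at $k_{v_1},\ldots,k_{v_4}$ but not at $k_{v_5}$. By symmetry (1) follows.

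(2) Let $K$ be algebraically closed. By Lemma~\ref{lem:general} there is an $(X,8)$-general $G$-matrix $A_0$ over $K$. Fix an $8$-subset $T$ of $X$, and choose the kernel map $k$ of $A_0$ so that the $k_t$ $(t\in T)$ are the unit vectors of $K^T$.

Consider a linear map $\pi:K^T\to K^4$. For any eight vertices of $X$ the vectors $\pi k_v$ can be prescribed arbitrarily. Moreover, for any seven linearly independent functions there are seven points at which their evaluation matrix is non-singular. Thus each of the finitely many conditions that define ``$(X,4)$-general'' and ``$7$-free'' is satisfied by the family $(\pi k_v)$ for all $\pi$ in a non-empty open set. Choose $\pi$ satisfying all of them, and let $S_0$ be an alternating $T\times T$ matrix whose kernel is the row space of $\pi$.

For a $G$-matrix $A$ with $A\backslash T$ non-singular let $S(A)$ be the Schur complement of $A\backslash T$ in $A$. It is an alternating $T\times T$ matrix, and restriction to $T$ is an isomorphism from $\ker A$ to $\ker S(A)$. We have $S(A_0)=0$, and the differential of $S$ at $A_0$ is
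\[
\delta\mapsto\sum_{uv\in E(G)}\delta_{uv}\,k_u\wedge k_v .
\]
This is onto $\bigwedge^2K^T$, because for every $u\in X$ the vectors of the neighbors of $u$ span $K^T$. By Hensel's lemma there is a $G$-matrix $A$ over $K[[t]]$ with $A\equiv A_0\pmod t$ and $S(A)=tS_0$. Over $K((t))$ this matrix has nullity four, and it has a kernel map over $K[[t]]$ that reduces to $(\pi k_v)$ modulo $t$. A determinant that is non-zero modulo $t$ is non-zero, and so $A$ is as required.
\end{proof}

\section{Proofs of Theorems \ref{thm:eight}, \ref{thm:four} and \ref{thm:local}}\label{sec:proof}

The next four lemmas share the following setting. Let $G$ be a graph with vertex set $V$, and let $X\subseteq V$ be such that $G[X]$ is $4$-connected. Assume that over some field $K$, which we may take to be algebraically closed, there is an $r$-free $(X,4)$-general $G$-matrix. Then $X$ is $4$-deletable by Lemma~\ref{lem:linalg}(1). Let $F$ be the function field of the variety $Y$ of Lemma~\ref{lem:general} with $d=4$, and let $A$ be the $G$-matrix over $F$ whose entries are the coordinate functions on $Y$. Being the generic point of $Y$, the matrix $A$ is $(X,4)$-general and $r$-free. Let $k$ be a kernel map of $A$.

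Let $H$ be a non-null subgraph of $G[X]$ of minimum degree at least three, let $U=V(H)$ and let $h=|U|$. The bivectors $k_u\wedge k_v$ with $uv\in E(H)$ span $\bigwedge^2F^4$, because those at a fixed vertex $u$ span $k_u\wedge F^4$. By a {\em derivation} we mean a $K$-linear derivation of $F$; derivations are applied to matrices and vectors entry by entry.

\begin{lemma}\label{lem:der}
A $G$-matrix $\delta$ over $F$ equals $DA$ for some derivation $D$ if and only if $\sum_{uv\in E(G)}\delta_{uv}\,k_u\wedge k_v=0$. In particular, $DA$ can be prescribed arbitrarily on $E(G)-E(H)$.
\end{lemma}

\begin{proof}
Differentiating $Ak=0$ gives
\begin{equation}\label{eq:diff}
A(Dk)=(DA)k .
\end{equation}
Hence $f\cdot(DA)g=0$ for all $f,g\in\ker A$, which is the stated condition. The map $D\mapsto DA$ is $F$-linear and injective, and the space of derivations has dimension $\dim Y=|E(G)|-6$. This is also the dimension of the space of solutions $\delta$. The last assertion holds because the bivectors of the edges of $H$ span $\bigwedge^2F^4$.
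\end{proof}

A {\em flex} of a subgraph $G'$ of $G$ is a family $\mu=(\mu_v:v\in V(G'))$ of vectors in $F^4$ such that
\[
\mu_u\cdot k_v+\mu_v\cdot k_u=0\qquad\text{for every }uv\in E(G').
\]
Let $\rho$ be the rank of this linear system for $G'=H$, so that the flexes of $H$ form a space of dimension $4h-\rho$. Let $\mathcal M$ be the space of flexes $\mu$ of $G$ for which $A\mu$ vanishes outside $U$, and let $\mathcal M_0$ consist of the members of $\mathcal M$ that vanish on $U$.

\begin{lemma}\label{lem:flat}
We have $\dim A\mathcal M_0\le2h$. If $X=V$, then $\mathcal M_0=0$.
\end{lemma}

\begin{proof}
Let $\mu\in\mathcal M_0$. We first show that for every edge $vw$ of $G$
\begin{enumerate}
\item[(a)] $\mu_v$ and $\mu_w$ are linearly dependent, and
\item[(b)] if $\mu_v=0$, then $\mu_w\cdot k_v=0$.
\end{enumerate}
Statement (b) is the flex equation. For (a) we may assume that $v,w\notin U$. Let $f,g$ be two coordinate functions of $\mu$, restricted to $V-U$. They belong to the kernel of $A'=A\backslash U$. By Lemma~\ref{lem:der} there is a derivation $D$ such that $DA'$ is one on the edge $vw$ and zero elsewhere. Differentiating $A'g=0$ and multiplying by $f$ gives $0=f\cdot(DA')g=f_vg_w+f_wg_v$. This proves (a).

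Suppose that $X=V$ and $\mu\ne0$, and let $C$ be a component of the subgraph induced by $\{v:\mu_v\ne0\}$. By (a) all the vectors $\mu_w$ with $w\in V(C)$ are multiples of one non-zero vector $p$. By (b) every vertex $v\notin V(C)$ with a neighbor in $C$ satisfies $p\cdot k_v=0$, and so there are at most three such vertices. But $C$ is disjoint from $U$ and $|U|\ge4$, contrary to the $4$-connectivity of $G$. This proves the second assertion.

We turn to the first. By (b), $(A\mu)_u$ lies in the $3$-dimensional space $k_u^\perp$ for every $u\in U$. Since $F$ is infinite, there is a $2$-dimensional subspace $P$ of $F^4$ such that $P\cap k_v^\perp$ has dimension one for every $v\in V$ with $k_v\neq0$, and such that these subspaces are pairwise distinct for $v\in U$. It suffices to show that if $(A\mu)_u\in P$ for all $u\in U$, then $A\mu=0$. For then $A\mathcal M_0$ embeds in $\bigoplus_{u\in U}k_u^\perp/(P\cap k_u^\perp)$, which has dimension $2h$.

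So assume that $A\mu$ takes its values in $P$. For $q\in P^\perp$ the vector $(\mu_v\cdot q:v\in V)$ belongs to $\ker A$ and vanishes on $U$, and hence is zero. Thus $\mu$ takes its values in $P$. Fix $u\in U$, and let $p$ span $P\cap k_u^\perp$. Define $f\in F^V$ by $\mu_w=f_wp$ if $\mu_w$ is a multiple of $p$, and $f_w=0$ otherwise. By (b) we have $(A\mu)_u=(Af)_u\,p$.

We claim that $(Af)_v\,k_v=0$ for every $v\ne u$. We may assume that $k_v\ne0$ and that $v$ has a neighbor at which $f$ is non-zero. If $\mu_v\ne0$, then $v\notin U$, and by (a) the vector $\mu_w$ is a multiple of $p$ for every neighbor $w$ of $v$. If $\mu_v=0$, then by (b) $p$ spans $P\cap k_v^\perp$, and the same two conclusions follow from the choice of $P$ and from (b). In both cases $(Af)_v\,p=(A\mu)_v=0$, which proves the claim.

By (\ref{eq:eq}) we have $\sum_v(Af)_v\,k_v=0$. The claim now gives $(Af)_u=0$, and so $(A\mu)_u=0$, as desired.
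\end{proof}

Let $W$ be the subspace of $(F^4)^U$ spanned by the restrictions to $U$ of the families $Dk$, where $D$ is a derivation, and of the families $(Lk_v)$, where $L$ is a $4\times4$ matrix over $F$. Thus $W$ is the space of infinitesimal motions of the kernel map on $U$. We show that it is large.

\begin{lemma}\label{lem:codim}
The codimension of $W$ in $(F^4)^U$ is at most $4h-10-\rho+\dim A\mathcal M_0$.
\end{lemma}

\begin{proof}
Let $z\in(F^4)^U$ be orthogonal to $W$, and extend it by zero to $V$. Since $z$ is orthogonal to all the families $(Lk_v)$, each coordinate function of $z$ is orthogonal to $\ker A$. Thus $z=A\mu$ for some $\mu\in(F^4)^V$. For every derivation $D$ we deduce from (\ref{eq:diff}) that
\[
0=\sum_v(A\mu)_v\cdot Dk_v=\sum_v\mu_v\cdot\big((DA)k\big)_v=\sum_{uv\in E(G)}(DA_{uv})(\mu_u\cdot k_v+\mu_v\cdot k_u).
\]
By Lemma~\ref{lem:der} there is an alternating form $J$ on $F^4$ such that $\mu_u\cdot k_v+\mu_v\cdot k_u=J(k_u,k_v)$ for every edge $uv$. Write the matrix of $J$ as $L+L^{\mathsf T}$, and replace each $\mu_v$ by $\mu_v+Lk_v$. Then $\mu$ becomes a flex of $G$, and $A\mu$ does not change. We have shown that $W^\perp\subseteq A\mathcal M$.

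The families $(Lk_v)$ with $L$ symmetric form a $10$-dimensional subspace $\mathcal T$ of $\mathcal M$ with $A\mathcal T=0$ and $\mathcal T\cap\mathcal M_0=0$. Restriction to $U$ embeds $\mathcal M/\mathcal M_0$ in the space of flexes of $H$. Hence $\mathcal M/(\mathcal M_0+\mathcal T)$ has dimension at most $4h-\rho-10$, and the lemma follows.
\end{proof}

A graph is {\em $r$-degenerate} if its vertices can be ordered so that each has at most $r$ earlier neighbors.

\begin{lemma}\label{lem:count}
If $G$ is Pfaffian and $H$ is $r$-degenerate, then $|E(H)|\le6h-10$. If in addition $X=V$, then $|E(H)|\le4h-10$.
\end{lemma}

\begin{proof}
Define linear maps $\Theta,\Sigma:(F^4)^U\to F^{E(H)}$ by
\[
\Theta(a)_{uv}=Q_{k_u,a_u}(k_v)+Q_{k_v,a_v}(k_u),\qquad
\Sigma(\lambda)_{uv}=\sum_{i=1}^4\big(\lambda_{u,i}k_{v,i}^2+\lambda_{v,i}k_{u,i}^2\big).
\]
Their images together span $F^{E(H)}$. Indeed, let $y\in F^{E(H)}$, and go through $U$ in an order showing that $H$ is $r$-degenerate. Since $A$ is $r$-free, at each vertex $u$ we can choose $Q_u\in\mathcal Q(k_u)$ so that $Q_u(k_v)+Q_v(k_u)=y_{uv}$ for all earlier neighbors $v$. By (\ref{eq:Q}) this expresses $y$ as $\Theta(a)+\Sigma(\lambda)$.

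A {\em stress} is a $G$-matrix $B$ over $F$ that vanishes outside $E(H)$ and satisfies $Bk=0$. The stresses are the linear dependencies among the flex equations of $H$. The matrix of $\Sigma$ is obtained from the matrix of those equations by squaring every entry, and this operation squares every minor. Hence $\Sigma$ has rank $\rho$, and the orthogonal complement of its image is spanned by the vectors $(B_e^2:e\in E(H))$, where $B$ is a stress.

Let $B$ be a stress. The kernel of $A+tB$ contains $\ker A$, with equality for all but finitely many $t\in F$. We apply Lemma~\ref{lem:identity} to $A$ and to $A+tB$ for one such $t\ne0$. As $(A_e+tB_e)^2=A_e^2+t^2B_e^2$, we obtain
\begin{equation}\label{eq:stress}
\sum_{uv\in E(H)}B_{uv}^2\,\phi(k_u,k_v)=0 .
\end{equation}
Every derivation $D$ annihilates squares. Applying $D$ to (\ref{eq:stress}) therefore gives $\sum_eB_e^2\,\Theta(a)_e=0$ for $a=(Dk_u:u\in U)$. Equation (\ref{eq:stress}) holds for every kernel map of $A$, and so it remains true, identically in $t$, when each $k_v$ is replaced by $k_v+tLk_v$. The coefficient of $t$ gives the same conclusion for $a=(Lk_u:u\in U)$.

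Since $B$ was arbitrary, $\Theta(W)$ is contained in the image of $\Sigma$. Hence $|E(H)|$ is at most $\rho$ plus the codimension of $W$. The result now follows from Lemmas~\ref{lem:flat} and~\ref{lem:codim}.
\end{proof}

It remains to find degenerate subgraphs with many edges.

\begin{lemma}\label{lem:order}
Let $d\ge r$, and suppose that $\theta:=r-\binom{r+1}2/(d+1)$ is greater than two. Every graph of minimum degree at least $d$ has a non-null $r$-degenerate subgraph $H$ of minimum degree at least three with $|E(H)|\ge\theta|V(H)|$.
\end{lemma}

\begin{proof}
Order the vertices uniformly at random. If $v$ has $j$ earlier neighbors, keep $\min(j,r)$ of the edges from $v$ to them. Since $j$ is uniformly distributed on $\{0,1,\ldots,\deg(v)\}$, the expected number of edges kept at $v$ is $r-\binom{r+1}2/(\deg(v)+1)\ge\theta$. So some spanning $r$-degenerate subgraph has at least $\theta$ times as many edges as vertices. Now delete vertices of degree at most two for as long as possible. This preserves the inequality, which a graph with one vertex does not satisfy, and so it ends with a non-null graph.
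\end{proof}

We use the fact that for $d\ge1$ every $d$-factor-critical graph is $d$-connected and has minimum degree at least $d+1$~\cite{Fav1}.

\begin{proof}[Proof of Theorem~\ref{thm:eight}]
Suppose that $G$ is $8$-factor-critical and Pfaffian. By Lemma~\ref{lem:free}(2) the assumptions of this section hold with $X=V(G)$ and $r=7$. Lemma~\ref{lem:order} with $d=9$ gives a $7$-degenerate subgraph $H$ of minimum degree at least three with $|E(H)|\ge(7-28/10)|V(H)|>4|V(H)|$, contrary to Lemma~\ref{lem:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Let $G$ be $4$-factor-critical and Pfaffian. By Lemmas~\ref{lem:general} and~\ref{lem:free}(1) the assumptions of this section hold with $X=V(G)$ and $r=5$. If $G$ had a subgraph of minimum degree at least $14$, then Lemma~\ref{lem:order} would give a $5$-degenerate subgraph $H$ of minimum degree at least three with $|E(H)|\ge4|V(H)|$, contrary to Lemma~\ref{lem:count}.
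\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By a theorem of Mader (see~\cite[Theorem~1.4.3]{Die}), every graph of average degree at least $4t$ has a $(t+1)$-connected subgraph. If $G[X]$ has at least $52|X|$ edges, then after replacing $X$ by a subset we may assume that $G[X]$ is $27$-connected. By Lemma~\ref{lem:free}(2) the assumptions of this section hold with $r=7$. Lemma~\ref{lem:order} with $d=27$ gives a $7$-degenerate subgraph $H$ of $G[X]$ of minimum degree at least three with $|E(H)|\ge6|V(H)|$, contrary to Lemma~\ref{lem:count}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKS} N.~Alon, J.~Kahn and P.~D.~Seymour, Large induced degenerate subgraphs, {\em Graphs Combin.} {\bf 3} (1987), 203--211.

\bibitem{Die} R.~Diestel, {\em Graph Theory}, fifth edition, Springer, 2017.

\bibitem{Fav1} O.~Favaron, On $k$-factor-critical graphs, {\em Discuss. Math. Graph Theory} {\bf 16} (1996), 41--51.

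\bibitem{Fav2} O.~Favaron, Extendability and factor-criticality, {\em Discrete Math.} {\bf 213} (2000), 115--122.

\bibitem{FL} I.~Fischer and C.~H.~C.~Little, A characterisation of Pfaffian near bipartite graphs, {\em J. Combin. Theory Ser. B} {\bf 82} (2001), 175--222.

\bibitem{Gat} J.~von zur Gathen, Permanent and determinant, {\em Linear Algebra Appl.} {\bf 96} (1987), 87--100.

\bibitem{Kal} G.~Kalai, Hyperconnectivity of graphs, {\em Graphs Combin.} {\bf 1} (1985), 65--79.

\bibitem{Kas} P.~W.~Kasteleyn, Graph theory and crystal physics, in {\em Graph Theory and Theoretical Physics}, Academic Press, 1967, 43--110.

\bibitem{Lit} C.~H.~C.~Little, A characterization of convertible $(0,1)$-matrices, {\em J. Combin. Theory Ser. B} {\bf 18} (1975), 187--208.

\bibitem{LSS} L.~Lov\'asz, M.~Saks and A.~Schrijver, Orthogonal representations and connectivity of graphs, {\em Linear Algebra Appl.} {\bf 114/115} (1989), 439--454.

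\bibitem{McC} W.~McCuaig, P\'olya's permanent problem, {\em Electron. J. Combin.} {\bf 11} (2004), R79.

\bibitem{Nor} S.~Norine, Pfaffian graphs, $T$-joins and crossing numbers, {\em Combinatorica} {\bf 28} (2008), 89--98.

\bibitem{NT} S.~Norine and R.~Thomas, Minimally non-Pfaffian graphs, {\em J. Combin. Theory Ser. B} {\bf 98} (2008), 1038--1055.

\bibitem{PS} P.~Pant and R.~Singh, Pfaffian recognition is in coRP, arXiv:2610.29817.

\bibitem{PP} S.~A.~Papadakis and V.~Petrotou, The characteristic $2$ anisotropicity of simplicial spheres, arXiv:2012.09815.

\bibitem{Plu} M.~D.~Plummer, On $n$-extendable graphs, {\em Discrete Math.} {\bf 31} (1980), 201--210.

\bibitem{RST} N.~Robertson, P.~D.~Seymour and R.~Thomas, Permanents, Pfaffian orientations, and even directed circuits, {\em Ann. of Math.} {\bf 150} (1999), 929--975.

\bibitem{Survey} R.~Thomas, A survey of Pfaffian orientations of graphs, in {\em Proceedings of the International Congress of Mathematicians, Madrid 2006}, Vol.~III, 963--984.

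\bibitem{TW} R.~Thomas and P.~Whalen, Odd $K_{3,3}$ subdivisions in bipartite graphs, arXiv:1309.5336.

\bibitem{Tho} C.~Thomassen, The even cycle problem for directed graphs, {\em J. Amer. Math. Soc.} {\bf 5} (1992), 217--229.

\bibitem{Vil} S.~Vill\'anyi, Every $d(d+1)$-connected graph is globally rigid in $\mathbb R^d$, {\em J. Combin. Theory Ser. B} {\bf 173} (2025), 1--13.

\end{thebibliography}

\end{document}
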